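\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ndef}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Derivation of the MGF of AoI in Energy Harvesting Status Update Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the Age of Information (AoI) of a transmitter that serves Poisson updates using harvested energy stored in a finite battery. Abd-Elmagid and Dhillon obtained its moment generating function (MGF) for three queueing disciplines and two energy harvesting (EH) modes, by solving a system of stochastic hybrid system (SHS) equations in each case. We derive all six MGFs from one elementary observation: an age equals its value at the last reset plus the time since that reset. With suitably chosen ages, this gives at most eight scalar identities per discipline, whatever the battery size, and each uses only earlier ones. The argument needs no SHS theory, and it also proves convergence from every initial state on an explicit interval. We correct a dropped term in three of the original formulas and cover a battery size to which one of them does not apply.
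\end{abstract}

\section{Introduction}\label{sec:intro}
A sensor that runs on harvested energy must drop measurements while its battery is empty, and the information held by the receiver then grows stale. The AoI \cite{kaul} measures this staleness. Since an empty battery causes occasional long gaps between deliveries, the whole distribution of AoI is of interest. Abd-Elmagid and Dhillon \cite{AD} determined this distribution, through its MGF, for last-come-first-served (LCFS) transmitters with no preemption (LCFS-NP), preemption in service (LCFS-PS), and preemption in waiting (LCFS-PW). Our purpose is to give a short and self-contained proof of their result.

\subsection{Related Work}
The average AoI of an EH server with a finite battery was studied by Farazi, Klein and Brown \cite{farazi1,farazi2}. The MGFs were found in \cite[Theorems~1--6]{AD} using the SHS method of Yates and Kaul \cite{YK,Yates}, and the same method was later applied to multiple sources \cite{ADmulti}. In \cite{AD}, a vector equation is written for each of the $2B+1$ or $3B$ states, where $B$ is the battery size. These equations are summed along the rows of the chain and then solved, case by case. The sums already show that only the lowest battery levels need individual attention. The passage from the equations to the MGF relies on \cite[Theorem~1]{Yates}, which requires a second linear system to have a non-negative solution.

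Other general routes to the distribution of AoI include the formula of Inoue \emph{et al.} \cite{inoue} in terms of delay and peak AoI, the Palm calculus of Kesidis, Konstantopoulos and Zazanis \cite{KKZ1,KKZ2}, and the absorbing Markov chains of Akar and Gamgam \cite{akar}. Decompositions of AoI into independent summands appear in \cite{Yates,inoue,KKZ1}. These works do not model a battery.

Two earlier ideas are closest to our proof. The first is the \emph{fake update} of \cite{YK}, in which an idle server keeps delivering a copy of its last update. It was introduced for preemption in service, and \cite{Yatesline} cautions that it appears useful only in that setting. The second is the recursion of Nasser, Issa and Abou-Faycal \cite{nasser}, who obtain MGFs in preemptive networks directly from the underlying Poisson processes. Our Lemma~\ref{lem:back} is a standard last-entrance argument, related to rate conservation \cite{miyazawa}. What we add is a choice of ages and sets of states for which these tools settle all six EH models by substitution, including the four without preemption in service.

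\subsection{Contributions}
{\it One argument for all six cases.} We apply Lemma~\ref{lem:back} four times for LCFS-PS, five times for LCFS-NP, and eight times for LCFS-PW. No age equation is indexed by the battery level, and the two EH modes are treated together.

{\it Convergence and a decomposition.} The same steps show that the limiting MGF exists for all arguments below the smallest of the three rates. For LCFS-NP and LCFS-PS they identify the limiting law as a mixture of sums of exponentials. It follows that these two disciplines are stochastically ordered for every $B$.

{\it Corrected statements.} As printed in the arXiv version, Theorems~2, 5 and~6 of \cite{AD} each omit one term, and Theorem~6 requires $B\ge3$. We prove the corrected statements and also treat $B=2$. Remarks~\ref{rem:np} and~\ref{rem:pw} give the exact differences.

\subsection{Organization}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:approach} sets up the method. Sections~\ref{sec:NP}--\ref{sec:PW} state the MGFs for the three disciplines. Section~\ref{sec:num} checks the corrections on exact examples, and Section~\ref{sec:con} concludes. The proofs are collected in the Appendix.

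\section{System Model}\label{sec:model}
\subsection{Network Model}
Updates and energy packets reach the transmitter as independent Poisson processes of rates $\lambda$ and $\eta$. Service times are independent and exponential with rate $\mu$. The battery holds at most $B\ge1$ energy packets, and one is removed at each delivery. We measure time in units of $1/\mu$, so that the three rates become $\rho=\lambda/\mu$, $\beta=\eta/\mu$ and $1$. Our MGF argument $s$ is therefore the normalized variable $\bar s$ of \cite{AD}.

\begin{ndef}
The age of an update is the time since it was generated. The AoI $\Delta(t)$ is the age at time $t$ of the most recently delivered update.
\end{ndef}

The state is $(k,u)$, where $k$ counts the energy packets and $u\le k$ counts the updates at the transmitter. We call the transmitter \emph{ready} if $u=0$ and $k\ge1$, and \emph{busy} if $u\ge1$. The only other state is $(0,0)$. The initial state and initial ages are arbitrary and fixed.

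\subsection{Queueing Disciplines Considered in this Paper}
An arriving update enters service if the transmitter is ready, and is discarded in state $(0,0)$. The disciplines differ when the transmitter is busy.
\begin{itemize}
\item {\it LCFS-NP:} the arrival is discarded.
\item {\it LCFS-PS:} the arrival replaces the update in service.
\item {\it LCFS-PW:} if $k=1$, the arrival is discarded. If $k\ge2$, it takes the single waiting position, replacing any occupant. A waiting update enters service at the next delivery.
\end{itemize}

When $u=0$, arriving energy is stored if there is room. When $u\ge1$, it is either always lost (\emph{EH only when the system is empty}) or stored if there is room (\emph{EH anytime}). Thus a busy transmitter at level $k$ gains energy at rate
\begin{equation}
h_k=\begin{cases}\beta,&\text{if EH is allowed anytime and }k<B,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
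For $B=1$, the two EH modes coincide and LCFS-PW is the same as LCFS-NP.

In every case the state is a finite irreducible Markov chain. Let $\pi_{k,u}$ be its steady state probabilities, and put
\begin{equation}
\pi_0=\pi_{0,0},\qquad p=\Pr(\text{ready}),\qquad q=\Pr(\text{busy}),
\end{equation}
where $\Pr$ refers to the steady state. Then $\pi_0+p+q=1$, and $\pi_0$ is the quantity $\bar\pi_1$ of \cite{AD}. Balance at $(0,0)$ gives
\begin{equation}\label{eq:pi11}
\pi_{1,1}=\beta\pi_0 .
\end{equation}

\section{Problem Statement and Solution Approach}\label{sec:approach}
\subsection{Problem Statement}
Throughout the paper, $s<\min\{1,\rho,\beta\}$. We want to show that
\[
M(s)=\lim_{t\to\infty}\E\big[e^{s\Delta(t)}\big]
\]
exists, and to compute it in all six cases. As in \cite{AD}, the answer is explicit in $\rho$, $\beta$ and $B$ when EH is allowed only in an empty system. When EH is allowed anytime, it is expressed through the steady state probabilities $\pi_0$, $p$ and $q$.

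\subsection{Three Clocks and Three Ages}
We drive the system by three independent Poisson clocks: an \emph{arrival} clock of rate $\rho$, an \emph{energy} clock of rate $\beta$, and a \emph{service} clock of rate $1$. The service clock runs at all times, and each of its rings delivers the update in service, if there is one. By memorylessness, this is the model of Section~\ref{sec:model}.

Besides $\Delta$, we follow two ages:
\begin{itemize}
\item $X$ is the age of the update in service, with $X=\Delta$ if there is none;
\item $Y$ is the age of the waiting update, with $Y=X$ if there is none.
\end{itemize}
All three grow at unit rate between rings. With these conventions, the resets are as follows.
\begin{itemize}
\item In every state, a service ring replaces $(\Delta,X,Y)$ by $(X,Y,Y)$.
\item An arrival that is not discarded sets $Y$ to $0$. If it enters service at once, it also sets $X$ to $0$.
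\item Discarded arrivals and energy rings change no age.
\end{itemize}
In particular, \emph{only the service clock resets $\Delta$, and only the arrival clock resets $Y$}.

\subsection{Looking Back to the Last Reset}
For $V\in\{0,\Delta,X,Y\}$ and a set of states $A$, write
\[
\av{V;A}=\lim_{t\to\infty}\E\big[e^{sV(t)}\,\mathbf 1\{\text{the state at time $t$ is in }A\}\big]
\]
whenever this limit exists and is finite. We omit $A$ when it contains all states. Thus $M(s)=\av{\Delta}$ and $\av{0;A}=\Pr(A)$.

\begin{lemma}\label{lem:back}
Let $V$ be one of the three ages, $A$ a set of states, and $C$ a set of clocks of total rate $r>s$. Assume that, while the state is in $A$, only rings of $C$ can reset $V$ or move the state out of $A$. Call a ring an \emph{entry} if the state just after it is in $A$, and either the state just before it is outside $A$ or the ring belongs to $C$.

Suppose that the entries split into finitely many types $j$, where type $j$ consists of the rings of one clock, of rate $r_j$, that find the state in a set $A_j$, and such a ring gives $V$ the previous value of $U_j\in\{0,\Delta,X,Y\}$. If each $\av{U_j;A_j}$ exists, then so does $\av{V;A}$, and
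\begin{equation}\label{eq:back}
\av{V;A}=\frac{1}{r-s}\sum_j r_j\av{U_j;A_j}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:back}.
\end{IEEEproof}

If every entry sets $V$ to $0$, then the sum in \eqref{eq:back} does not depend on $s$. Evaluating it at $s=0$ gives the special case
\begin{equation}\label{eq:fresh}
\av{V;A}=\Pr(A)\,\frac{r}{r-s}.
\end{equation}

Let $D$ be the set of states in which an arrival is discarded, and put
\[
z=\av{X;(0,0)},\qquad d=\av{X;(1,1)},\qquad b=\av{X;\text{busy}}.
\]
One application of Lemma~\ref{lem:back} to each clock gives three identities that hold in all six cases.

\begin{lemma}\label{lem:common}
In each of the following identities, the left side exists whenever the right side does:
\begin{equation}\label{eq:common}
M(s)=\frac{\av{X}}{1-s},\qquad
\av{Y}=\frac{\rho}{\rho-s}\big[1-\Pr(D)+\av{X;D}\big],\qquad
z=\frac{d}{\beta-s}.
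\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:common}.
\end{IEEEproof}

\section{The MGF Analysis of LCFS-NP Queueing Discipline}\label{sec:NP}
We first record the steady state probabilities. They are the same for LCFS-NP and LCFS-PS, because a preemption does not change the state.

\begin{prop}\label{prop:np}
Under LCFS-NP and LCFS-PS, $q=\rho p$. If EH is allowed only when the system is empty, then
\begin{equation}
p=\theta\pi_0,\qquad \pi_0=\frac1{1+(1+\rho)\theta},\qquad\text{where}\quad \theta=\sum_{k=1}^B\Big(\frac\beta\rho\Big)^k .
\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:propnp}.
\end{IEEEproof}

\begin{theorem}\label{thm:np}
Under LCFS-NP, for every $B\ge1$ and both EH modes,
\begin{equation}\label{eq:np}
M(s)=\frac{\rho}{(1-s)(\rho-s)}\left[p+\frac{q}{1-s}+\pi_0\,\frac{\beta}{\beta-s}\,\frac{1+h_1}{1+h_1-s}\right].
\end{equation}
\end{theorem}
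\begin{IEEEproof}
See Appendix~\ref{app:npps}.
\end{IEEEproof}

The factor in front accounts for the time back to the last service ring, and from there back to the last arrival. The three terms in the bracket correspond to that arrival finding the transmitter ready, busy, or out of energy.

\subsection{EH is Only Allowed When the System is Empty}
Putting $h_1=0$ and $p=\theta\pi_0$ in \eqref{eq:np} gives \cite[Theorem~1]{AD}:
\begin{equation}
M(s)=\frac{\rho\pi_0\big[\theta(1+\rho-s)(\beta-s)+\beta\big]}{(1-s)^2(\rho-s)(\beta-s)}.
\end{equation}

\subsection{EH is Allowed Anytime}
For $B\ge2$ we have $h_1=\beta$. With $\gamma=p/\pi_0$, \eqref{eq:np} becomes
\begin{equation}\label{eq:npany}
M(s)=\frac{\rho\pi_0\big[\gamma(1+\rho-s)(\beta-s)(1+\beta-s)+\beta(1+\beta)(1-s)\big]}{(1-s)^2(\rho-s)(\beta-s)(1+\beta-s)}.
\end{equation}
\begin{remark}\label{rem:np}
This is \cite[Theorem~2]{AD}, except that the bracket printed there omits the term $-s\beta(1+\beta)$. The last display in the proof of that theorem agrees with \eqref{eq:npany}.
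\end{remark}

\section{The MGF Analysis of LCFS-PS Queueing Discipline}\label{sec:PS}
Under LCFS-PS, an arrival is lost only when the battery is empty, so the bracket has just two cases.

\begin{theorem}\label{thm:ps}
Under LCFS-PS, for every $B\ge1$ and both EH modes,
\begin{equation}\label{eq:ps}
M(s)=\frac{\rho}{(1-s)(\rho-s)}\left[p+q+\pi_0\,\frac{\beta}{\beta-s}\,\frac{1+\rho+h_1}{1+\rho+h_1-s}\right].
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:npps}.
\end{IEEEproof}

\begin{cor}\label{cor:law}
Under LCFS-NP and LCFS-PS, $\Delta(t)$ converges in distribution to $E_1+E_\rho+R$. Here the three summands are independent, each symbol $E_r$ denotes a separate independent exponential variable of rate $r$, and $R$ is the following mixture:
\[
\begin{array}{c|ccc}
\text{probability}&p&q&\pi_0\\ \hline
\text{LCFS-NP}&0&E_1&E_\beta+E_{1+h_1}\\
\text{LCFS-PS}&0&0&E_\beta+E_{1+\rho+h_1}
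\end{array}
\]
Hence the limiting AoI is stochastically smaller under LCFS-PS than under LCFS-NP.
\end{cor}
\begin{IEEEproof}
These laws have MGFs \eqref{eq:np} and \eqref{eq:ps}, and convergence of MGFs near $0$ implies convergence in distribution \cite{curtiss}. The ordering holds in each column.
\end{IEEEproof}

\subsection{EH is Only Allowed When the System is Empty}
Putting $h_1=0$ and $p+q=(1+\rho)\theta\pi_0$ in \eqref{eq:ps} gives \cite[Theorem~3]{AD}:
\begin{equation}
M(s)=\frac{\rho(1+\rho)\pi_0\big[\theta(1+\rho-s)(\beta-s)+\beta\big]}{(1-s)(\rho-s)(1+\rho-s)(\beta-s)}.
\end{equation}

\subsection{EH is Allowed Anytime}
For $B\ge2$, putting $h_1=\beta$ and $\gamma'=(p+q)/\pi_0$ gives \cite[Theorem~4]{AD}:
\begin{equation}
M(s)=\frac{\rho\pi_0\big[\gamma'(\beta-s)(1+\rho+\beta-s)+\beta(1+\rho+\beta)\big]}{(1-s)(\rho-s)(\beta-s)(1+\rho+\beta-s)}.
\end{equation}

\section{The MGF Analysis of LCFS-PW Queueing Discipline}\label{sec:PW}
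In this section $B\ge2$, since Theorem~\ref{thm:np} covers $B=1$. We need one more steady state probability.

\begin{prop}\label{prop:pw}
Under LCFS-PW, in both EH modes,
\begin{equation}\label{eq:omega}
\pi_{2,2}=\omega\beta\pi_0,\qquad\text{where}\quad\omega=\frac{\beta+h_1(\rho+\beta)}{1+\rho+\beta+h_2}.
\end{equation}
If EH is allowed only when the system is empty, then $q=\theta_1\pi_0$, $\pi_0+p=\theta_2\pi_0$ and $\pi_0=1/(\theta_1+\theta_2)$, where
\begin{equation}\label{eq:thetas}
\theta_1=\beta\sum_{k=0}^{B-1}a^k,\qquad
\theta_2=\sum_{k=0}^{B-1}a^k+\frac\beta\rho\,a^{B-1},\qquad
a=\frac{\beta(1+\rho)}{\rho(1+\rho+\beta)}.
\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:proppw}.
\end{IEEEproof}

Summing the geometric series gives the expressions for $\theta_1$ and $\theta_2$ in \cite{AD}. The special case $\beta=\rho(1+\rho)$ there is $a=1$.

\begin{theorem}\label{thm:pw}
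Under LCFS-PW, for every $B\ge2$ and both EH modes,
\begin{equation}\label{eq:pw}
M(s)=\frac{\rho}{(1-s)^2(\rho-s)(1+\rho-s)}\left[Q\,m+\frac{L\,d}{\beta-s}\right],
\end{equation}
where $Q=(1-s)(1+\rho-s)+\rho(\rho-s)$, $L=(1-s)(1+\rho+\beta-2s)$, and
\begin{equation}\label{eq:md}
m=p+\frac{q-\beta\pi_0}{1+\rho-s},\qquad
d=\frac{\beta\pi_0}{1+h_1-s}\left[1+h_1+\frac{\omega s}{1+\rho+h_2-s}\right].
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:pw}.
\end{IEEEproof}

\subsection{EH is Only Allowed When the System is Empty}
Here $h_1=h_2=0$, and \eqref{eq:md} reads
\begin{equation}\label{eq:pwempty}
m=\pi_0\,\frac{\theta_1-\beta+(\theta_2-1)(1+\rho-s)}{1+\rho-s},\qquad
d=\frac{\beta\pi_0(1+\rho)(1+\rho+\beta-s)}{(1+\rho+\beta)(1-s)(1+\rho-s)}.
\end{equation}

\subsection{EH is Allowed Anytime}
Now $m$ is as in \eqref{eq:pwempty}, with $\gamma_1=q/\pi_0$ and $\gamma_2=(\pi_0+p)/\pi_0$ in place of $\theta_1$ and $\theta_2$. For $B\ge3$ we have $h_1=h_2=\beta$, so
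\begin{equation}\label{eq:pwany}
d=\beta\pi_0\,\frac{\big[(1+\beta)^2+\rho\big](1+\rho+\beta-s)+\beta(1+\rho+\beta)^2}{(1+\rho+2\beta)(1+\beta-s)(1+\rho+\beta-s)}.
\end{equation}
For $B=2$ we have $h_1=\beta$ and $h_2=0$, so
\begin{equation}\label{eq:pwtwo}
d=\beta\pi_0\,\frac{(1+\beta)(1+\rho)-s}{(1+\beta-s)(1+\rho-s)}.
\end{equation}

\begin{remark}\label{rem:pw}
With \eqref{eq:pwempty} and \eqref{eq:pwany}, formula \eqref{eq:pw} gives Theorems~5 and~6 of \cite{AD}, respectively. Its two summands are the terms containing $M_1$ and $M_2$ there, with one correction. The factor
\[
L=2s^2-s(3+\rho+\beta)+1+\rho+\beta
\]
is printed in both theorems without the term $2s^2$. In addition, the expression in \cite[Theorem~6]{AD} corresponds to \eqref{eq:pwany}, so it does not apply when $B=2$.
\end{remark}

\section{Numerical Results}\label{sec:num}
The corrections can be checked against \cite{AD} itself, which states the first two moments separately. Table~\ref{tab:check} lists exact values for $\rho=\beta=\mu=1$ and $B=2$. In each row, our MGF reproduces the moment stated in \cite{AD}, while differentiating the printed MGF does not. None of our proofs uses these values.

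\begin{table}[h]
\centering
\caption{Exact Moments for $\rho=\beta=\mu=1$ and $B=2$.}\label{tab:check}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Case & $(\pi_0,p,q)$ & Moment & This paper & Moment formula of \cite{AD} & Printed MGF of \cite{AD}\\ \hline
LCFS-NP, EH anytime & $(1/9,4/9,4/9)$ & first & $47/18$ & $47/18$ (Corollary 2) & $49/18$\\ \hline
LCFS-PW, EH when empty & $(1/4,1/3,5/12)$ & second & $145/12$ & $145/12$ (Corollary 5) & $139/12$\\ \hline
LCFS-PW, EH anytime & $(1/6,1/3,1/2)$ & first & $127/48$ & $127/48$ (Corollary 7) & $251/96$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}
We derived the six MGFs of \cite{AD}, with the corrections noted above, by looking back to the last reset of an age. Letting the service clock run in idle states makes the main resets independent of the battery. The battery then enters only through a few steady state probabilities and the rates $\beta$, $h_1$ and $h_2$. This is why the length of the proof does not grow with $B$ and why the two EH modes need no separate age analysis.

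\appendix
\subsection{Proof of Lemma~\ref{lem:back}}\label{app:back}
Suppose the state is in $A$ at time $t$. Then $C$ has been silent since the last entry, or since time $0$ if there was no entry. Indeed, a later ring of $C$ would either be an entry or move the state out of $A$ and so force another entry. Conversely, an entry at time $v$ followed by silence of $C$ on $(v,t]$ keeps the state in $A$, is the last entry up to time $t$, and gives $V(t)=V(v)+t-v$. Given the history up to that entry, the silence has probability $e^{-r(t-v)}$.

For a Poisson clock of rate $r_j$ and a non-negative, left-continuous, adapted process $H$, the expected sum of $H$ over the rings in $(0,t]$ is $r_j\int_0^t\E[H(v)]\,dv$ \cite[Ch.~II]{bremaud}. Summing over entries therefore gives
\[
\E\big[e^{sV(t)}\mathbf 1\{\text{state at $t$ in }A\}\big]=c\,e^{-(r-s)t}+\int_0^t\varphi(v)\,e^{-(r-s)(t-v)}\,dv .
\]
Here $c=e^{sV(0)}\mathbf 1\{\text{initial state in }A\}$ and $\varphi(v)=\sum_jr_j\E[e^{sU_j(v)}\mathbf 1\{\text{state at $v$ in }A_j\}]$. The function $\varphi$ is locally bounded, because no age exceeds the largest initial age plus $v$. It converges to $\sum_jr_j\av{U_j;A_j}$ by hypothesis. Since $r>s$, dominated convergence gives \eqref{eq:back}. \hfill\IEEEQED

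\subsection{Proof of Lemma~\ref{lem:common}}\label{app:common}
We apply Lemma~\ref{lem:back} three times.
\begin{itemize}
\item $V=\Delta$, all states, $C=\{\text{service}\}$. Every service ring sets $\Delta$ to $X$.
\item $V=Y$, all states, $C=\{\text{arrival}\}$. An arrival outside $D$ sets $Y$ to $0$. An arrival in $D$ leaves $Y$ unchanged, and $Y=X$ there because no update is waiting.
\item $V=X$, $A=\{(0,0)\}$, $C=\{\text{energy}\}$. The entries are the service rings in state $(1,1)$, and they leave $X$ unchanged. \hfill\IEEEQED
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:np}}\label{app:propnp}
Busy periods begin at rate $\rho p$ and end at rate $q$, so $q=\rho p$. Suppose EH is allowed only when the system is empty. For $1\le k\le B$, balance between levels $k-1$ and $k$, followed by balance at $(k,1)$, gives $\beta\pi_{k-1,0}=\pi_{k,1}=\rho\pi_{k,0}$. Hence $\pi_{k,0}=(\beta/\rho)^k\pi_0$. Now sum over $k$ and use $\pi_0+p+q=1$. \hfill\IEEEQED

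\subsection{Proof of Theorems~\ref{thm:np} and~\ref{thm:ps}}\label{app:npps}
Take $V=X$ and $A=\{(1,1)\}$. Let $C$ contain the service clock, the energy clock if $h_1>0$, and the arrival clock under LCFS-PS. Its rate is $r=1+h_1$ under LCFS-NP and $r=1+\rho+h_1$ under LCFS-PS. Every entry is an arrival that enters service and sets $X$ to $0$. By \eqref{eq:fresh}, \eqref{eq:pi11} and \eqref{eq:common},
\[
d=\beta\pi_0\frac{r}{r-s},\qquad z=\pi_0\,\frac{\beta}{\beta-s}\,\frac{r}{r-s}.
\]
No update ever waits, so $X=Y$, and \eqref{eq:common} gives
\[
M(s)=\frac{\rho}{(1-s)(\rho-s)}\big[1-\Pr(D)+\av{X;D}\big].
\]
Under LCFS-PS, $D=\{(0,0)\}$. The bracket is $p+q+z$, which proves \eqref{eq:ps}.

Under LCFS-NP, $D$ also contains the busy states, so the bracket is $p+b+z$. Take $V=X$, $A=\{\text{busy}\}$ and $C=\{\text{service}\}$. Every entry sets $X$ to $0$, so $b=q/(1-s)$ by \eqref{eq:fresh}. This proves \eqref{eq:np}. \hfill\IEEEQED

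\subsection{Proof of Proposition~\ref{prop:pw}}\label{app:proppw}
Balance at $(1,1)$, $(2,2)$ and $(1,0)$ reads
\begin{equation}\label{eq:bal}
(1+h_1)\beta\pi_0=\rho\pi_{1,0}+\pi_{2,2},\qquad
(1+h_2)\pi_{2,2}=\rho\pi_{2,1},\qquad
(\rho+\beta)\pi_{1,0}=\beta\pi_0+\pi_{2,1}.
\end{equation}
Multiply the third equation by $\rho$ and substitute for $\rho\pi_{1,0}$ and $\rho\pi_{2,1}$ from the first two. This gives \eqref{eq:omega}.

Suppose EH is allowed only when the system is empty. By balance between levels $k-1$ and $k$, the busy states at level $k$ have total probability $\beta\pi_{k-1,0}$. For $k\ge2$, balance at $(k,2)$ gives $\pi_{k,2}=\rho\pi_{k,1}$, so $\pi_{k,1}=\beta\pi_{k-1,0}/(1+\rho)$. For $1\le k<B$, balance at $(k,0)$ is therefore
\[
(\rho+\beta)\pi_{k,0}=\beta\pi_{k-1,0}+\frac{\beta\pi_{k,0}}{1+\rho},\qquad\text{that is,}\qquad \pi_{k,0}=a\,\pi_{k-1,0}.
\]
Finally, $\rho\pi_{B,0}=\beta\pi_{B-1,0}$. Summing over the levels gives \eqref{eq:thetas}. \hfill\IEEEQED

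\subsection{Proof of Theorem~\ref{thm:pw}}\label{app:pw}
We make five applications of Lemma~\ref{lem:back}.
\begin{enumerate}
\item $V=Y$, $A=\{u=2\}$, $C=\{\text{service, arrival}\}$. The entries are the arrivals in busy states other than $(1,1)$, and they set $Y$ to $0$. Hence
\[
\av{Y;u=2}=\frac{\rho(q-\beta\pi_0)}{1+\rho-s}.
\]
\item $V=X$, $A=\{\text{busy}\}$, $C=\{\text{service}\}$. The entries are the arrivals in ready states, which set $X$ to $0$, and the service rings with $u=2$, which set $X$ to $Y$. Hence
\[
b=\frac{\rho p+\av{Y;u=2}}{1-s}=\frac{\rho m}{1-s}.
\]
\item $V=Y$, $A=\{(2,2)\}$, $C=\{\text{service, arrival}\}$ together with the energy clock if $h_2>0$. Every entry is an arrival that sets $Y$ to $0$. By \eqref{eq:fresh},
\[
\av{Y;(2,2)}=\pi_{2,2}\Big(1+\frac{s}{1+\rho+h_2-s}\Big).
\]
\item $V=X$, $A=\{(1,1)\}$, $C=\{\text{service}\}$ together with the energy clock if $h_1>0$. The entries are the arrivals in $(1,0)$, which set $X$ to $0$, and the service rings in $(2,2)$, which set $X$ to $Y$. Hence
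\[
d=\frac{\rho\pi_{1,0}+\av{Y;(2,2)}}{1+h_1-s}.
\]
By step 3, the first equation of \eqref{eq:bal}, and \eqref{eq:omega}, this is the value in \eqref{eq:md}. Since $D=\{(0,0),(1,1)\}$, Lemma~\ref{lem:common} now gives
\[
z=\frac{d}{\beta-s},\qquad \av{Y}=\frac{\rho}{\rho-s}\big[p+q-\beta\pi_0+z+d\big].
\]
\item $V=X$, all states, $C=\{\text{service, arrival}\}$. A service ring sets $X$ to $Y$. An arrival sets $X$ to $0$ in a ready state and leaves it unchanged elsewhere. Hence
\[
(1+\rho-s)\av{X}=\av{Y}+\rho(p+z+b).
\]
\end{enumerate}
Substituting for $\av{Y}$, and then for $b$ and $z$, we obtain
\begin{align*}
(1+\rho-s)\av{X}
&=\frac{\rho}{\rho-s}\big[(1+\rho-s)m+(\rho-s)b+(1+\rho-s)z+d\big]\\
&=\frac{\rho}{(\rho-s)(1-s)}\left[Q\,m+\frac{L\,d}{\beta-s}\right].
\end{align*}
Since $M(s)=\av{X}/(1-s)$, this is \eqref{eq:pw}. Each step used only limits obtained before it, so their existence is proved as well. \hfill\IEEEQED

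\end{document}
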